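\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{{\cal W}}
\newcommand{\D}{{\cal D}}
\newcommand{\M}{{\cal M}}
\newcommand{\Oo}{{\cal O}}

\begin{document}
\begin{center}
{\large ON THE EINSTEIN PROPERTY OF MANIFOLDS\\
WITH HARMONIC CURVATURE AND NONNEGATIVE\\
INTERMEDIATE RICCI CURVATURE}
\vskip 0.8cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small
The following theorem is proved: a complete Riemannian $n$-manifold with
intermediate Ricci curvature $\Ric_{n/2}\ge 0$ has harmonic curvature 2-form
if and only if it is covered by a product of Einstein manifolds. No
compactness, growth or decay is assumed. For every $n\ge4$ a compact
counterexample with $\Ric_{\lceil n/2\rceil+1}>0$ is constructed, so in even
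dimensions $n/2$ is the largest integer index for which the theorem holds.
}
\end{abstract}

\vskip 0.2cm
On a compact Riemannian manifold a 2-form annihilated by the Hodge Laplacian
solves the source-free Maxwell equations, and enough positive curvature forces
it to be parallel. The gravitational counterpart of the field strength is the
curvature 2-form $\Omega$. Babourova and Frolov [1] showed that on every
Einstein manifold
\begin{equation}
\Delta^{(RL)}\Omega=(\D\D^*+\D^*\D)\Omega=0\;, \label{eq:harm}
\end{equation}
where $\D$ is the covariant exterior derivative. We ask how little positive
curvature is needed for the converse to hold.

On compact Riemannian manifolds (\ref{eq:harm}) is equivalent to
$\D^*\Omega=0$, which is the usual meaning of ``harmonic curvature''
[2, Ch.~16]. This condition does not make the Ricci tensor parallel [3]. By a
theorem of Berger it does so if the manifold is compact with nonnegative
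sectional curvature (see [4] and [2, Ch.~16]). Colombo, Mariani and Rigoli [5]
obtained local symmetry from $\D^*\Omega=0$ when the curvature operator is
$\lfloor (n-1)/2\rfloor$-nonnegative. For noncompact manifolds of dimension
$n\ge4$ they need in addition slow volume growth, an integral condition on the
Weyl tensor, or a positive lower curvature bound. Li and Petersen [6] weakened
the hypothesis on the curvature operator for compact manifolds. Lai and Wu [7]
proved that $\D^*\Omega=0$ and $\Ric_{n-2}\ge0$ make the kernel of the Ricci
tensor parallel. They classified the complete four-dimensional examples with
$\Ric_2\ge0$ and nonzero kernel; the case of positive Ricci tensor remained
open. We settle it as a special case of a theorem in all dimensions.

Let $\M$ be a connected Riemannian manifold of dimension $n\ge3$. We work in
orthonormal frames $e_i$, with sectional curvatures
$K_{ij}=R(e_i,e_j,e_i,e_j)$, Ricci tensor $b_{jl}=R_{ijil}$, scalar curvature
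$s$ and $\Delta=\nabla_i\nabla_i$. The Weitzenb\"ock operator on symmetric
2-tensors is the self-adjoint operator
\[
(\W P)_{ij}=\tfrac12(bP+Pb)_{ij}-R_{ikjl}P_{kl}\;.
\]
If $P$ is diagonal with entries $x_i$, then
\begin{equation}
\langle \W P,P\rangle=\sum_{i<j}K_{ij}(x_i-x_j)^2\;. \label{eq:form}
\end{equation}

{\bf Definition}: Let $1\le k\le n-1$ be real. We write $\Ric_k\ge0$ if
$\sum_{j\ge2}\theta_jK_{1j}\ge0$ for all orthonormal frames and all weights
$0\le\theta_j\le1$ with sum $k$. The condition $\Ric_k>0$ is defined likewise.

For integer $k$ this is the usual $k$-th intermediate Ricci curvature
condition. It weakens as $k$ grows, from nonnegative sectional curvature
($k=1$) to nonnegative Ricci curvature ($k=n-1$).

\medskip
{\bf Theorem 1:} {\em Let $\M$ be complete with $\Ric_{n/2}\ge0$ or, more
generally, with $\W\ge0$. The following are equivalent:

{\rm (i)} $\Delta^{(RL)}\Omega=0$;

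{\rm (ii)} $\D^*\Omega=0$;

{\rm (iii)} the universal cover of $\M$ is a Riemannian product whose factors
are Euclidean spaces or compact Einstein manifolds of positive scalar
curvature.}

\medskip
{\bf Theorem 2:} {\em For every $n\ge4$ the manifold
$S^{\lfloor n/2\rfloor}\times S^{\lceil n/2\rceil}$ carries a metric with
$\D^*\Omega=0$ and $\Ric_{\lceil n/2\rceil+1}>0$ whose Ricci tensor is not
parallel.}

\medskip
We begin the proof of Theorem 1 with two local lemmas.

\medskip
{\bf Lemma 1:} {\em If $\Ric_{n/2}\ge0$, then $\W\ge0$. If $\W\ge0$, then
$b\ge0$ and $K_{12}^2\le b_{11}b_{22}$ in every orthonormal frame.}

\medskip
Fix a frame and let $L$ be the symmetric matrix of the form (\ref{eq:form}),
so that $(Lx)_i=\sum_jK_{ij}(x_i-x_j)$. Suppose $Lx=-\mu x$ with $\mu>0$ and
$x\ne0$. Since $L$ kills constant vectors, $x$ is not constant. Order the
frame so that $x_1\le\dots\le x_n$, and put
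\[
y_i=x_i-x_{\lceil n/2\rceil}\;,\qquad
\epsilon_i=\operatorname{sign}\big(i-\tfrac{n+1}2\big)\;.
\]
Then $\sum_i\epsilon_i=0$ and $y_i=\epsilon_i|y_i|$. Hence
\[
-\mu\sum_i|y_i|=\langle Lx,\epsilon\rangle=\langle y,L\epsilon\rangle
=2\sum_i|y_i|\sum_{j\ne i}\frac{1-\epsilon_i\epsilon_j}{2}\,K_{ij}\;.
\]
If $y_i\ne0$, the weights in the inner sum lie in $[0,1]$ and add up to $n/2$.
So the right side is nonnegative while the left side is negative. This proves
$L\ge0$ in every frame, that is, $\W\ge0$. The second assertion holds because
$L$ has diagonal entries $b(e_i,e_i)$ and off-diagonal entries $-K_{ij}$.
(That $\W\ge0$ implies $b\ge0$ is noted in [8].)

\medskip
Put $S_{ijk}=\nabla_ib_{jk}-\nabla_jb_{ik}$. The Bianchi identity gives
$\D\Omega=0$ and $\nabla_lR_{ijkl}=-S_{ijk}$. Thus (ii) says that $S=0$, i.e.\
$b$ is a Codazzi tensor, and (i) says that
\begin{equation}
\nabla_lS_{ijk}=\nabla_kS_{ijl}\;. \label{eq:S}
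\end{equation}

{\bf Lemma 2:} {\em On any Riemannian manifold, (\ref{eq:harm}) implies
$\Delta s=0$. If moreover $s$ is constant, then $S=0$.}

\medskip
One has $S_{ijj}=\frac12\nabla_is$. Contracting $l$ with $i$ in (\ref{eq:S})
gives $\nabla_iS_{ijk}=-\frac12\nabla_k\nabla_js$, and a further contraction
gives $\Delta s=0$. Let $s$ be constant, so that $\nabla_iS_{ijk}=0$. We take
two more divergences, a device familiar from work on the Cotton tensor [9]. By
the Ricci identity and the skew symmetry of $S_{ijk}$ in $i,j$,
\[
0=\nabla_j\nabla_iS_{ijk}=-\tfrac12R_{ijkl}S_{ijl}\;.
\]
Therefore
$0=\nabla_k(R_{ijkl}S_{ijl})=|S|^2+R_{ijkl}\nabla_kS_{ijl}$.
The last term vanishes by (\ref{eq:S}), which proves the lemma.

\medskip
Now let $\M$ be complete with $\W\ge0$. Clearly (iii) implies (ii), and (ii)
implies (i). Assume (i). By the lemmas, $s$ is a nonnegative harmonic function
and $b\ge0$. So $s$ is constant by Yau's Liouville theorem [10], and $S=0$.
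It is enough to prove $\nabla b=0$. Then the de Rham factors of the universal
cover are Einstein, the Ricci-flat ones are flat by Lemma 1, and the others
are compact by Myers' theorem.

The tensor $\nabla b$ is totally symmetric and trace-free. The Ricci identity
gives the classical formulas $\Delta b=\W b$ and
\begin{equation}
\nu:=\tfrac12\Delta|b|^2=|\nabla b|^2+\langle\W b,b\rangle\ge|\nabla b|^2\;.
\label{eq:nu}
\end{equation}
If $\M$ is compact, integration finishes the proof.

Suppose from now on that $\M$ is noncompact and $\nu\not\equiv0$. Then the
means of $\nu$ over large balls decay at most polynomially. We shall show that
their best decay rate can be improved, which is absurd.

\medskip
{\em Analytic tools.} By Lemma 1 the curvature is bounded. All its covariant
derivatives are then bounded too. Indeed, pull the metric back by the
exponential map to tangent balls of a fixed small radius. These have harmonic
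coordinates of uniform size, in which elliptic regularity applies to
$\Delta b=\W b$ together with the equation expressing $b$ through the metric.

Let $B_r$, $r\ge1$, be the balls about a fixed point and $V_r$ their volumes,
so that $V_{2r}\le2^nV_r$ and $V_r\le Cr^n$. Constants $C$ may depend on $\M$
but not on $r$ or on the point. Let $f_r$ be the mean of $f$ over $B_r$, and
put $\|f\|_{q,r}=(V_r^{-1}\int_{B_r}|f|^q)^{1/q}$. We write
\[
f\in\Oo_q(t)\quad\mbox{if}\quad \|f\|_{q,r}=O(r^{-t+\varepsilon})
\ \mbox{ for every }\varepsilon>0\;.
\]
Set $p=2n/(n-2)$. Since $b\ge0$, the following facts are available.

(A) There are smooth functions $0\le\chi\le1$, equal to 1 on $B_r$ and
supported in $B_{2r}$, with $r|\nabla\chi|+r^2|\Delta\chi|\le C$
[11, Theorem 6.33]. Bochner's formula gives
$\int|\nabla^2\chi|^2\le\int(\Delta\chi)^2$.

(B) For $F\ge0$, the mean over $(x,y)\in B_r\times B_r$ of the integral of $F$
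along a minimal geodesic from $x$ to $y$ is at most $Cr\|F\|_{1,2r}$
[11, Theorem 2.11]. In particular
$\|f-f_r\|_{1,r}\le Cr\|\nabla f\|_{1,2r}$.

(C) For Lipschitz $f$, $\|f-f_r\|_{p,r}\le Cr\|\nabla f\|_{2,2r}$ [12].

(D) For subharmonic $f\ge0$, $\sup_{B_r}f\le C\|f\|_{2,2r}$ [13].

We add two elementary facts.

(E) If $t>0$ and $\|f-f_r\|_{q,r}=O(r^{-t+\varepsilon})$ for every
$\varepsilon>0$, then $f_r$ has a limit $f_\infty$ and
$f-f_\infty\in\Oo_q(t)$. This follows by summing over dyadic radii.

(F) If a tensor $F\in\Oo_q(t)$ has bounded derivatives of all orders, then
$\nabla F\in\Oo_q(t)$. To see this, let $v$ be a unit vector and $0<\rho\le1$.
Taylor's formula and the equivalence of norms on polynomials of bounded degree
give, for every $N$,
\[
|\nabla_vF|^q\le C_N\Big(\rho^{-q-1}\int_0^\rho|F(\exp\xi v)|^q\,d\xi
+\rho^N\Big)\;.
\]
Integrate over the unit vectors based in $B_r$. The geodesic flow preserves
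the Liouville measure, so
$\|\nabla F\|_{q,r}^q\le C_N(\rho^{-q}\|F\|_{q,2r}^q+\rho^N)$. Now take
$\rho=r^{-\varepsilon}$ and $N$ large.

\medskip
{\em Step 1: the Ricci eigenvalues converge at infinity.} The function $\nu$
is bounded, and $\|\nu\|_{1,r}\ge r^{-n}/C$ for large $r$. So there is a
largest real number $a$ such that
\begin{equation}
\nu\in\Oo_1(2a+2)\;. \label{eq:a}
\end{equation}
Since $S=0$, the tensor $R_{ikjl}b_{kl}$ is divergence-free and
$\dv(b^2)=\frac12\nabla|b|^2$. Hence $\nu=\dv\dv(\W b)$. As $\W$ is
nonnegative and bounded, $|\W b|^2\le C\langle\W b,b\rangle\le C\nu$. From
$\int\chi\nu=\int\langle\nabla^2\chi,\W b\rangle$ and (A) we get
$\|\nu\|_{1,r}\le Cr^{-2}\|\nu\|_{1,2r}^{1/2}$. Thus $2a+2\ge a+3$, that is,
$a\ge1$.

By (\ref{eq:nu}) and (F), $\nabla b$ and $\nabla^2b$ lie in $\Oo_2(a+1)$. The
eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $b$ are Lipschitz, with
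$|\nabla\lambda_i|\le|\nabla b|$. By (C) and (E) there are constants
$\Lambda_i\ge0$ such that
\begin{equation}
\eta:=\max_i|\lambda_i-\Lambda_i|\in\Oo_p(a)\;. \label{eq:eta}
\end{equation}
The function $w=\sum_i\Lambda_i^2-|b|^2$ satisfies $\Delta w=-2\nu\le0$ and
$|w|\le C\eta$. Applying (D) to $\max(-w,0)$ and letting $r\to\infty$, we find
$w\ge0$.

Let $\ell_\alpha$ be the distinct values among the $\Lambda_i$, with
multiplicities $n_\alpha$. Fix $\delta>0$ such that distinct elements of
$\{0\}\cup\{\ell_\alpha\}$ are more than $4\delta$ apart. Choose smooth
functions $0\le\phi_\alpha\le1$ on the line, equal to 1 within distance
$\delta$ of $\ell_\alpha$ and to 0 beyond distance $2\delta$. Put
\[
\pi_\alpha=\phi_\alpha(b)\;,\qquad \tau_\alpha=\tr(b\pi_\alpha)\;,\qquad
\kappa_\alpha=\langle\W\pi_\alpha,\pi_\alpha\rangle\ge0\;.
\]
These are smooth on $\M$, with bounded derivatives of all orders, and
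$|\nabla\pi_\alpha|\le C|\nabla b|$. On the open set $G=\{\eta<\delta\}$ the
$\pi_\alpha$ are the projections of an orthogonal $b$-invariant splitting
$\bigoplus E_\alpha$, and $\sum\tau_\alpha=s$. Let $u=\tau_\alpha$ if
$\ell_\alpha=0$, and let $u=0$ if no $\ell_\alpha$ vanishes. Then
$0\le u\le C\eta$. Finally put
\[
\Theta=\sum_\alpha|\nabla\kappa_\alpha|+|\nabla b|\,|\nabla^2b|\;.
\]

{\em Step 2: a pointwise estimate.} We claim that for every unit vector $v$
\begin{equation}
|\nabla_v\tau_\alpha|\le C\Theta
+C\big(u+\eta^{p/2}+\eta\,b(v,v)^{1/2}\big)|\nabla b|\;. \label{eq:key}
\end{equation}
Outside $G$ this is obvious, because $\eta\ge\delta$ there. At a point of $G$
take an eigenframe of $b$ and drop the subscript $\alpha$. In this step
$j,k,l$ label vectors in $E$, the index $m$ labels a vector in $E^\perp$, and
all sums are written out. The tensor $\nabla_v\pi$ interchanges $E$ and
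$E^\perp$. Differentiating $\pi b=b\pi$ and $\tau=\tr(b\pi)$ gives
\begin{equation}
\nabla_v\pi_{jm}=\frac{\nabla_vb_{jm}}{\lambda_j-\lambda_m}\;,\qquad
\nabla_v\tau=\sum_j\nabla_vb_{jj}\;. \label{eq:pi}
\end{equation}

The theorem of Derdzi\'nski and Shen [14] states that if $V,V'$ are
eigenspaces of a Codazzi tensor at a point, then the curvature operator
preserves $V\wedge V'$. Consequently, throughout $G$,
\begin{equation}
R\big((1-\pi)\,\cdot\,,\pi\,\cdot\,,\pi\,\cdot\,,\pi\,\cdot\,\big)=0\;.
\label{eq:DS}
\end{equation}
Also, every component of $R$ with two indices in $E$ and two in $E^\perp$ is
$O(|\nabla^2b|)$. This follows from the first Bianchi identity and the Ricci
identity
\[
(\nabla_x\nabla_y-\nabla_y\nabla_x)b_{jm}=(\lambda_m-\lambda_j)R_{xyjm}\;,
\]
in which $x,y$ are arbitrary.

On $G$ we have $\kappa=\tau-\sigma$ with $\sigma=\sum_{j,k}R_{jkjk}$. When
$\sigma$ is differentiated, the terms containing $\nabla\pi$ vanish by
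(\ref{eq:DS}). So the second Bianchi identity gives
\[
\nabla_m\sigma=\sum_{j,k}\nabla_mR_{jkjk}=2\sum_{j,k}\nabla_jR_{mkjk}\;.
\]
Differentiating (\ref{eq:DS}), we get
\[
\nabla_jR_{mkjk}=\sum_l(\nabla_j\pi_{lm})R_{lkjk}
+O(|\nabla b|\,|\nabla^2b|)\;.
\]
Here $\sum_kR_{lkjk}=\lambda_j\delta_{jl}+O(|\nabla^2b|)$. Using (\ref{eq:pi})
and $\nabla_jb_{jm}=\nabla_mb_{jj}$, we arrive at
\begin{equation}
\nabla_m\kappa=\sum_j\frac{\lambda_m+\lambda_j}{\lambda_m-\lambda_j}\,
\nabla_mb_{jj}+O(|\nabla b|\,|\nabla^2b|)\;. \label{eq:kappa}
\end{equation}

Let $e_m\in E_\beta$, $\beta\ne\alpha$. The fraction in (\ref{eq:kappa})
differs by $O(\eta)$ from the nonzero constant
$(\ell_\beta+\ell_\alpha)/(\ell_\beta-\ell_\alpha)$. If $\ell_\beta=0$, it
equals $-1+O(\lambda_m)$, and $0\le\lambda_m\le u$. Hence
\[
|\nabla_m\tau_\alpha|\le
\begin{cases}
C\Theta+C\eta|\nabla b| & \mbox{if }\ell_\beta>0\;,\\
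C\Theta+Cu|\nabla b| & \mbox{if }\ell_\beta=0\;.
\end{cases}
\]
As $\sum\tau_\alpha$ is constant on $G$, the same bounds hold for
$\nabla_m\tau_\beta$. If $\ell_\beta>0$, the $E_\beta$-component of $v$ has
length at most $Cb(v,v)^{1/2}$. This proves (\ref{eq:key}). In particular,
\begin{equation}
|\nabla\tau_\alpha|\le C(\Theta+\eta|\nabla b|)\quad\mbox{on }\M\;.
\label{eq:rough}
\end{equation}

{\em Step 3: the decay of $\Theta$ and $u$.} For $\pi=\pi_\alpha$ put
$Y_i=\pi_{jk}\nabla_j\pi_{ik}-\pi_{ik}\nabla_j\pi_{jk}$, where repeated
indices again run from 1 to $n$. The Ricci identity gives, on all of $\M$,
\begin{equation}
\dv Y=\kappa_\alpha+O(|\nabla b|^2)\;. \label{eq:div}
\end{equation}
(For a projection this is Walczak's formula [15].) On $G$, (\ref{eq:pi}) shows
that in an eigenframe
\[
Y_i={\sum_j}'\,\frac{\nabla_ib_{jj}}{\lambda_j-\lambda_i}\;,
\]
where $j$ runs over whichever of $E_\alpha$, $E_\alpha^\perp$ does not contain
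$e_i$. Replace the eigenvalues in the denominators by their limits and use
(\ref{eq:pi}) and (\ref{eq:rough}). This gives
$|Y|\le C(\Theta+\eta|\nabla b|)$, a bound that holds trivially outside $G$.
Multiply (\ref{eq:div}) by $\chi$ and integrate. Since $\kappa_\alpha\ge0$,
\[
\|\kappa_\alpha\|_{1,r}\le\frac Cr\big\|\Theta+\eta|\nabla b|\big\|_{1,2r}
+C\|\nu\|_{1,2r}\;.
\]
Here $\eta|\nabla b|\in\Oo_1(2a+1)$. Suppose that all $\kappa_\alpha$ lie in
$\Oo_1(t)$ for some $t\le2a+2$. Then $\Theta\in\Oo_1(t)$ by (F), and the last
inequality puts all $\kappa_\alpha$ in $\Oo_1(\min\{t+1,2a+2\})$. Starting
from $t=0$, after finitely many steps we obtain
\[
\Theta\in\Oo_1(2a+2)\;.
\]

Now (\ref{eq:rough}) gives $\nabla u\in\Oo_1(2a+1)$. The means of $u$ tend to
zero, so $u\in\Oo_1(2a)$ by (B) and (E). Also $u\in\Oo_p(a)$, and H\"older's
inequality yields $u\in\Oo_2(a+\frac{2a}{n+2})$. By (\ref{eq:eta}),
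$\eta^{p/2}\in\Oo_2(a+\frac{2a}{n-2})$. Since $a\ge1$, it follows that
\begin{equation}
F:=\Theta+(u+\eta^{p/2})|\nabla b|\in\Oo_1\big(2a+1+\tfrac1n\big)\;,\qquad
\eta^p\in\Oo_1\big(2a+\tfrac1n\big)\;. \label{eq:F}
\end{equation}

{\em Step 4: the improved rate.} Put
$H=\sum_\alpha\ell_\alpha(n_\alpha\ell_\alpha-\tau_\alpha)$, so that
$|H|\le C\eta$. On $G$ one has $w=2H-\sum_i(\lambda_i-\Lambda_i)^2$. As $w$ is
bounded and nonnegative,
\begin{equation}
0\le w\le2|H|+C\eta^p\quad\mbox{on }\M\;. \label{eq:w}
\end{equation}

Let $\gamma$ be a minimal unit-speed geodesic from $x$ to $y$. Then
$\int_\gamma b(\dot\gamma,\dot\gamma)\le2(n-1)+2s$, whatever its length. For
length at most 2 this follows from $b(v,v)\le s$. Otherwise use, in addition,
the second variation formula with a test function that vanishes at the ends,
is linear on the first and last unit of length, and equals 1 elsewhere. Thus
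$\int_\gamma b(\dot\gamma,\dot\gamma)^{n/2}\le C$. Integrate (\ref{eq:key})
along $\gamma$ and use H\"older's inequality with $\frac1p+\frac1n+\frac12=1$:
\[
|H(x)-H(y)|\le C\int_\gamma F
+C\Big(\int_\gamma\eta^p\Big)^{1/p}\Big(\int_\gamma|\nabla b|^2\Big)^{1/2}.
\]
Average over $x,y\in B_r$. By (B) and H\"older's inequality,
\[
\|H-H_r\|_{1,r}\le Cr\|F\|_{1,2r}
+Cr^{1-1/n}\|\eta\|_{p,2r}\|\nabla b\|_{2,2r}
=O(r^{-2a-1/n+\varepsilon})\;.
\]
The means of $H$ tend to zero, so (E) gives $H\in\Oo_1(2a+\frac1n)$. By
(\ref{eq:F}) and (\ref{eq:w}), $w$ lies in the same class. Finally,
$2\int\chi\nu=-\int w\Delta\chi$ and (A) give $\nu\in\Oo_1(2a+2+\frac1n)$.
This contradicts the maximality of $a$ in (\ref{eq:a}). Hence $\nu\equiv0$ and
$\nabla b=0$, and Theorem 1 is proved.

\medskip
{\bf Corollary:} {\em Let $\M$ be complete with $\Delta^{(RL)}\Omega=0$.

{\rm (a)} If $\Ric_{n/2}\ge0$ everywhere and $\Ric_{n/2}>0$ at one point, then
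$\M$ is a compact Einstein manifold.

{\rm (b)} If $n=4$ and $\Ric_2\ge0$, then $\M$ is Einstein or is covered by
$S^2\times S^2$, $S^2\times\mathbb R^2$ or $S^3\times\mathbb R$, with round
spheres of arbitrary radii.

{\rm (c)} If $n\ge4$ and the curvature operator is $n/2$-nonnegative, then
$\M$ is locally symmetric.}

\medskip
A nontrivial product cannot have $\Ric_{n/2}>0$ at any point: take $e_1$ in
the smaller factor and put all the weights on the larger one. This gives (a).
Part (b) holds because Einstein manifolds of dimension 2 or 3 have constant
curvature. The hypothesis of (c) means that every sum of eigenvalues of the
curvature operator with weights in $[0,1]$ of total $n/2$ is nonnegative. It
implies $\Ric_{n/2}\ge0$, so Theorem 1 applies. If the universal cover is
irreducible, it is compact Einstein. Such a manifold is locally symmetric when
its curvature operator is $\frac23(n-1)$-nonnegative [6, Theorem 1.1], and
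$\frac n2\le\frac23(n-1)$. If the cover is reducible, the curvature operator
has at least $n-1$ zero eigenvalues and so must be nonnegative. Compact
Einstein manifolds with nonnegative curvature operator are locally symmetric
[16], which proves (c). In particular, the local symmetry conclusion of [5]
needs no hypothesis at infinity.

\medskip
We turn to Theorem 2. Put $l=\lfloor n/2\rfloor-1\ge1$ and
$m=\lceil n/2\rceil\ge2$. We look for metrics
\begin{equation}
g=dt^2+f(t)^2g_{S^l}+h(t)^2g_{S^m} \label{eq:g}
\end{equation}
that bifurcate from a product metric on $S^{l+1}\times S^m$. For $l=1$ they
are warped products over a surface, a class in which Derdzinski and Piccione
[17] have constructed examples by bifurcation. Consider the system
\begin{equation}
\begin{aligned}
\frac{h''}{h}&=(m-1)\frac{1-h'^2}{h^2}-l\frac{f'h'}{fh}-\mu_2\;, &\qquad
l\frac{f''}{f}&=-\mu_0-m\frac{h''}{h}\;,\\
\mu_1'&=(\mu_0-\mu_1)\frac{f'}{f}\;, &
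\mu_2'&=(\mu_0-\mu_2)\frac{h'}{h}\;,
\end{aligned} \label{eq:ode}
\end{equation}
where $\mu_0=s-l\mu_1-m\mu_2$ and $s=l(l+1)+m(c-\varepsilon)$. Here $c>0$ and
$\varepsilon$ are parameters. With $h_0=\sqrt{(m-1)/c}$, we prescribe for
$U=(f/t,f',h,h'/t,\mu_1,\mu_2)$ the initial value
\[
U(0)=\big(1,\,1,\,h_0,\,\varepsilon h_0/(l+1),\,l,\,c-\varepsilon\big)\;.
\]

In these variables (\ref{eq:ode}) reads $tU'=\Psi(t^2,U)$, with $\Psi$
analytic and $\Psi(0,U(0))=0$. The matrix $\partial_U\Psi(0,U(0))$ has
eigenvalues $0,0,0,-1,-l-1,-l-1$. None is a positive integer, so by the
Briot--Bouquet theorem [18, Ch.~4] there is a unique analytic solution, and it
depends analytically on $(c,\varepsilon)$. By uniqueness $U$ is even in $t$.
Thus $f$ is odd with $f'(0)=1$, $h$ is even, and (\ref{eq:g}) closes up
smoothly at $t=0$.

Let $P$ be the tensor with eigenvalues $\mu_0,\mu_1,\mu_2$ on the three
summands of (\ref{eq:g}). The second line of (\ref{eq:ode}) says that $P$ is
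Codazzi. Its trace is constant, so $\dv P=0$. The first line says that $b=P$
along $\partial_t$ and $S^m$. Write the Ricci eigenvalue along $S^l$ as
$\mu_1+z$. The contracted Bianchi identity gives $(zf^2)'=0$, and $z$ is
bounded near $t=0$. Hence $z=0$, $b=P$ and $\D^*\Omega=0$.

For $\varepsilon=0$ the solution is $f=\sin t$, $h=h_0$. So for small
$\varepsilon$ it exists beyond $\pi/2$, and $f'$ has a simple zero
$T=T(c,\varepsilon)$ near $\pi/2$. If also $h'(T)=0$, then the solution is
symmetric about $T$ and defines a smooth metric on $S^{l+1}\times S^m$.

Let $\varphi=\partial_\varepsilon\log h|_{\varepsilon=0}$. Linearizing
(\ref{eq:ode}), we find $\partial_\varepsilon\mu_2=-1+(l-c)\varphi$ and
\[
\varphi''+l\cot t\,\varphi'+(c+l)\varphi=1\;,\qquad
\varphi(0)=\varphi'(0)=0\;.
\]
Thus $\varphi=(1-\psi)/(c+l)$, where $\psi$ is the regular solution of the
homogeneous equation with $\psi(0)=1$. For $c=l+4$ one has
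$\psi=((l+2)\cos^2t-1)/(l+1)$, so $\psi'(\pi/2)=0$. At this value of $c$,
Green's identity gives
\[
\psi(\pi/2)\,\partial_c\psi'(\pi/2)=-\int_0^{\pi/2}\psi^2\sin^lt\,dt\ne0\;.
\]
The function $h'(T)/(\varepsilon h_0)$ extends analytically to
$\varepsilon=0$, where it equals $\varphi'(\pi/2)$. It therefore has a simple
zero in $c$ at $(l+4,0)$. By the implicit function theorem, $h'(T)=0$ along a
curve $c=c(\varepsilon)$ with $c(0)=l+4$.

For small $\varepsilon\ne0$ we have $h''(0)\ne0$, and $\mu_0-\mu_2$ is close
to $-4$. So the Ricci eigenvalue $\mu_2$ is not constant, and $\nabla b\ne0$.
As $\varepsilon\to0$ the curvature tensors, in frames adapted to
(\ref{eq:g}), converge uniformly to that of a product of round spheres. On
this product the Jacobi operator of a unit vector $v$ is nonnegative, and its
kernel in $v^\perp$ has dimension at most $m$. Hence $\Ric_{m+1}>0$ for the
product, and so also for small $\varepsilon$. This proves Theorem 2.

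\medskip
For even $n\ge4$ the two theorems decide, for every integer $k$, whether
$\Ric_k\ge0$ forces a complete metric with harmonic curvature to have parallel
Ricci tensor: it does exactly when $k\le n/2$. For odd $n\ge5$ they decide
every integer except $k=(n+1)/2$, which we leave open.

In [1] harmonicity of the curvature was proposed as a criterion for selecting
gravitational theories. In Euclidean signature, Theorem 1 shows that this
fourth-order requirement admits no complete solutions with $\Ric_{n/2}\ge0$
other than local products of Einstein metrics. The proof uses positive
definiteness of the metric, and nothing is claimed in Lorentzian signature.

\vskip 0.6cm
{\bf References}
\vskip 0.4cm
\begin{description}
\item[{1.}] O.V. Babourova and B.N. Frolov, {\em On a harmonic property of the
Einstein manifold curvature}, arXiv:gr-qc/9503045.
\item[{2.}] A.L. Besse, {\em Einstein Manifolds} (Springer, Berlin, 1987).
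\item[{3.}] A. Derdzi\'nski, {\em Math. Z.} {\bf 172} (1980) 273.
\item[{4.}] M. Berger and D. Ebin, {\em J. Differential Geom.} {\bf 3} (1969)
379.
\item[{5.}] G. Colombo, M. Mariani and M. Rigoli, {\em Tachibana-type theorems
on complete manifolds}, arXiv:2202.09702.
\item[{6.}] X. Li and P. Petersen, {\em Tachibana's theorem revisited},
arXiv:2609.36226.
\item[{7.}] M. Lai and G. Wu, {\em Constant rank theorems under intermediate
Ricci curvature}, arXiv:2610.17691.
\item[{8.}] R.G. Bettiol and R.A.E. Mendes, {\em Sectional curvature and
Weitzenb\"ock formulae}, arXiv:1708.09033.
\item[{9.}] G. Catino, P. Mastrolia and D.D. Monticelli, {\em J. Math. Pures
Appl.} {\bf 108} (2017) 1.
\item[{10.}] S.-T. Yau, {\em Comm. Pure Appl. Math.} {\bf 28} (1975) 201.
\item[{11.}] J. Cheeger and T.H. Colding, {\em Ann. of Math.} {\bf 144} (1996)
189.
\item[{12.}] P. Maheux and L. Saloff-Coste, {\em Math. Ann.} {\bf 303} (1995)
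713.
\item[{13.}] P. Li and R. Schoen, {\em Acta Math.} {\bf 153} (1984) 279.
\item[{14.}] A. Derdzi\'nski and C.-L. Shen, {\em Proc. London Math. Soc.}
{\bf 47} (1983) 15.
\item[{15.}] P. Walczak, {\em Colloq. Math.} {\bf 58} (1990) 243.
\item[{16.}] S. Tachibana, {\em Proc. Japan Acad.} {\bf 50} (1974) 301.
\item[{17.}] A. Derdzinski and P. Piccione, {\em Harmonic-curvature warped
products over surfaces}, arXiv:2201.01695.
\item[{18.}] K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, {\em From
Gauss to Painlev\'e} (Vieweg, Braunschweig, 1991).
\end{description}
\end{document}
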